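\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}

\theoremstyle{plain}
\newtheorem{claim}{Claim}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\begin{document}

\title{A Short Derivation of the Stable Model of $X_0(125)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of McMurdy's theorem that the stable reduction of $X_0(125)$ over $\C_5$ consists of a projective line with four disjoint curves of genus $2$ attached to it.
All five components are read off from one congruence, $(xy)^5\equiv 1+\epsilon(x^2+y^2)$, and every calculation can be done by hand.
The same congruence gives equations for the components, the action of the Atkin-Lehner involution on them, and their position over $X(1)$.
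\end{abstract}

\section{Introduction}
The aim of this paper is to give a simple determination of the stable model of $X_0(125)$ at $5$.
Semi-stable models of $X_0(p)$ and $X_0(p^2)$ are due to Deligne-Rapoport \cite{DR} and Edixhoven \cite{Ed}.
For level $125$, McMurdy proved in \cite[\S2]{M} that the stable reduction has four disjoint components of genus $2$, each meeting a fifth, rational, component once.
He treats the curve as a double cover of its Atkin-Lehner quotient $X_0(125)^+$.
Two of the genus $2$ components come from a good reduction model of the quotient.
To find the other two he parameterizes an annulus in the quotient, and then determines the mutual distances of the ten branch points from the Newton polygons of several polynomials of degree $10$.

Coleman and McMurdy later found the stable model of $X_0(p^3)$ for $p\geq13$ in \cite{MC}, and extended the result to all $p\geq 5$ in \cite{CM}.
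Their proof draws on canonical subgroups, de Shalit's approximation of the map $X_0(p)\to X(1)$, and the deformation theory of formal groups.
In it a rational ``bridging component'' carries a number of copies of the curve $W^2=Z^p-Z$.
Tsushima recomputed these components from Kronecker's polynomial in his work on $X_0(p^4)$ for $p\geq 13$ \cite{T1}, and treated levels $5^4$ and $7^4$ in \cite{T2}.
In both \cite{MC} and \cite{T1} the components are assembled by covering the whole curve, including its ordinary locus, with wide open spaces.
For arbitrary level see Weinstein \cite{W}.

The proof given here is confined to level $125$, and needs neither the moduli theory of those papers nor a covering of the curve.
We start from a symmetric equation for $X_0(125)$, which up to a change of coordinates is the one in Elkies's tower for $X_0(5^n)$ \cite{El}.
After rescaling, only four of its terms matter.
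They show that a certain map $x$ to $\PP^1$ has just one point above the Gauss point, and one substitution then produces a genus $2$ curve above each of four residue disks.
These curves account for the whole genus, and the continuity of $x$ forces the dual graph to be a star.
This is done in Section \ref{Sec:Stable}.
In Section \ref{Sec:Moduli} we recover the Atkin-Lehner action and the images in $X(1)$ found in \cite{M}.

Several of the ideas are borrowed.
Our two local calculations are the counterparts for $p=5$ of the calculations of the bridging component and its attached curves in \cite{MC} and \cite{T1}.
Centering a coordinate at a root of a quintic trinomial, and counting the genus to exclude further components, are both done in \cite{M}.
The saving comes from treating the four genus $2$ components alike, directly on one explicit polynomial, and from the topological argument which joins them.
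No result of these papers on reduction is assumed.

\section{Stable Model of $X_0(125)$}\label{Sec:Stable}

Let $v$ be the valuation of $\C_5$ with $v(5)=1$, let $R$ be its ring of integers, and let $k=\bar{\F}_5$ be the residue field.
A bar denotes reduction.
Write $X$ for $X_0(125)$ over $\C_5$ and $K$ for its function field.
The usual formula gives the genus of $X$ as $1+\frac{150}{12}-\frac24-\frac{10}{2}=8$.

We will identify components by means of valuations.
Recall that the Berkovich space $C^{\an}$ of a smooth projective curve $C/\C_5$ consists of $C(\C_5)$ together with the real valuations of the function field which extend $v$.
The Gauss point of $(\PP^1)^{\an}$ is the valuation $v(\sum a_ix^i)=\min v(a_i)$, whose residue field is $k(\bar x)$.
Its complement is the disjoint union of the open residue disks, one for each point of $\PP^1(k)$.
We use the stable reduction theorem in the following standard form (see \cite[\S\S3--4]{BPR}).

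\begin{proposition}
Let $C/\C_5$ be a smooth projective connected curve of genus $g\geq2$, and let $\Gamma$ be the dual graph of its stable reduction.
Then $\Gamma$ embeds continuously in $C^{\an}$, each vertex becoming a valuation whose residue field is the function field of the corresponding component.
Every valuation whose residue field is a function field of positive genus over $k$ is a vertex.
Finally, $g$ is the first Betti number of $\Gamma$ plus the sum of the geometric genera of the components.
\end{proposition}

\subsection{A Symmetric Equation}

The classical Hauptmoduln of $X_0(5)$ and $X_0(25)$ are
$$t(\tau)=\frac{\eta(\tau)^6}{\eta(5\tau)^6}=q^{-1}-6+O(q),$$
$$u(\tau)=\frac{\eta(\tau)}{\eta(25\tau)}=q^{-1}-1-q+q^4+O(q^6).$$
As a function on $X$, $u$ has degree $[\Gamma_0(25):\Gamma_0(125)]=5$.
Let $w$ be the Atkin-Lehner involution $\tau\mapsto-1/(125\tau)$ of $X$, and put $u'=u\circ w$.
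The following identities are well known, and we include the proof for completeness.

\begin{lemma}\label{Lemma:Equation}
Let $P(u)=u^5+5u^4+15u^3+25u^2+25u$.
Then $t(5\tau)=P(u)$ and $P(u)P(u')=125$.
\end{lemma}
\begin{proof}
The function $t(5\tau)$ has degree $5$ on $X_0(25)$ and a pole of order $5$ at $\infty$.
So, like $P(u)$, it has no other pole.
Now $P(u)=D(u+1)-11$, where $D(z)=z^5+5z^3+5z$ satisfies $D(q^{-1}-q)=q^{-5}-q^5$.
Hence $P(u)=q^{-5}+5-11+O(q)$.
Thus $t(5\tau)-P(u)$ has no poles and vanishes at $\infty$, so it is zero.
The law $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ shows that $w$ carries $t(5\tau)$ to $125/t(5\tau)$, which gives the second identity.
\end{proof}

Fix $\lambda$ with $\lambda^{10}=125$, so that $v(\lambda)=3/10$, and set $x=\lambda/u$ and $y=\lambda/u'$.
Then $P(u)=u^5Q(x)$, where
$$Q(x)=1+\frac{5}{\lambda}x+\frac{15}{\lambda^2}x^2+\frac{25}{\lambda^3}x^3+\frac{25}{\lambda^4}x^4,$$
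and the lemma says that $x$ and $y$ satisfy $F(x,y)=0$ for
$$F(x,y)=(xy)^5-Q(x)Q(y).$$
The coefficient $\epsilon=15/\lambda^2$ has valuation $2/5$.
The other nonconstant coefficients of $Q$ have valuations $7/10$, $11/10$ and $4/5$.
So they lie, together with $\epsilon^2$ and $5$, in the ideal $I=\{b\in R\mid v(b)>1/2\}$.
Therefore in the polynomial ring $R[x,y]$ we have
\begin{equation}\label{Eq:Key}
F(x,y)\equiv (xy)^5-1-\epsilon(x^2+y^2)\pmod{I}.
\end{equation}

\subsection{The Five Components}

We first look above the Gauss point of the $x$-line.
The valuation found there will turn out to be the rational component.

\begin{claim}\label{Claim:Center}
The Gauss valuation of $\C_5(x)$ has exactly one extension $\xi$ to $K$.
Moreover $K=\C_5(x,y)$, and $F$ is irreducible as a polynomial in $y$ over $\C_5(x)$.
\end{claim}
\begin{proof}
Take any extension.
Since $x^{-5}F$ is monic in $y$ with integral coefficients, $y$ is integral.
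By \eqref{Eq:Key}, the difference $(xy-1)^5-\epsilon(x^2+y^2)$ has valuation greater than $1/2$, and hence greater than $v(\epsilon)$.
So $s=(xy-1)/\epsilon^{1/5}$ is integral, $\bar x\bar y=1$, and
$$\bar s^{\,5}=\bar x^2+\bar x^{-2}.$$
The right side has a pole of order $2$, so it is not a fifth power in $k(\bar x)$.
Thus the residue degree of $\C_5(x,y)$ over $\C_5(x)$ is at least $5$.
But the residue degrees of all the extensions to $K$ add up to at most $[K:\C_5(x)]=5$.
So there is only one extension, and $y$ has degree $5$ over $\C_5(x)$.
\end{proof}

The derivative of $\bar x^2+\bar x^{-2}$ vanishes exactly when $\bar x^4=1$.
This suggests looking for the remaining components above the residue disks of the four elements of $\F_5^*$, and we find them there by completing the square in \eqref{Eq:Key}.

\begin{claim}\label{Claim:Genus2}
For each $a\in\F_5^*$ there is a valuation $\xi_a\in X^{\an}$ at which $\bar x=a$ and $\bar y=1/a$, and whose residue field is the function field of the genus $2$ curve $W^2=Z^5-Z$.
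\end{claim}
\begin{proof}
Let $\sigma=\pm1$ be the sign which reduces to $a^2$.
Then \eqref{Eq:Key} reads
\begin{equation}\label{Eq:Square}
F\equiv f(xy)-\epsilon(x-\sigma y)^2\pmod I,\qquad f(z)=z^5-2\sigma\epsilon z-1.
\end{equation}
Let $r\in R$ be a root of $f$.
Since $\bar r=1$, there is a $c\in R$ with $c^2=\sigma r$ and $\bar c=a$.
Choose $\mu$ and $\nu$ with $\mu^4=2\sigma\epsilon$ and $4\epsilon\nu^2=\mu^5$, so that $v(\mu)=1/10$ and $v(\nu)=1/20$.
Now change variables by
\begin{equation}\label{Eq:Sub}
x=c+\nu W,\qquad xy=r+\mu Z.
\end{equation}
Both $x$ and $y$ lie in the ring $A=R[Z,W,(c+\nu W)^{-1}]$, and there we have
\begin{align*}
f(xy)&\equiv\mu^5(Z^5-Z)\pmod 5,\\
\frac{x-\sigma y}{2\nu}=\frac{x^2-\sigma xy}{2\nu x}&=\frac{2cW+\nu W^2-\sigma(\mu/\nu)Z}{2(c+\nu W)}.
\end{align*}
The last expression reduces to $W$.
Since $v(\mu^5)=1/2$, elements of $I$ still have positive valuation after division by $\mu^5$.
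So by \eqref{Eq:Square}, $G=\mu^{-5}F$ lies in $A$ and
$$\bar G=Z^5-Z-W^2.$$

To obtain the valuation, give $\C_5(Z)$ the Gauss valuation and let $L$ be the completion of $\C_5(Z,\sqrt{Z^5-Z})$.
Its residue field is $k(Z,\sqrt{Z^5-Z})$, in which $\sqrt{Z^5-Z}$ is a simple root of $\bar G$.
By Hensel's Lemma, applied after clearing the denominator of $G$, this lifts to a root $W\in L$ of $G$.
Then \eqref{Eq:Sub} defines $x,y\in L$ with $F(x,y)=0$, $\bar x=a$ and $\bar x\bar y=1$.
Also $x\notin\C_5$, because $\bar W\notin k$.
By Claim \ref{Claim:Center} we have therefore embedded $K$ in $L$, and we let $\xi_a$ be the induced valuation.
As $K$ contains $Z$ and $W$, it has the same residue field as $L$.
\end{proof}

\subsection{Stable Model}

It remains to see how the five valuations are joined, and this takes no further calculation.

\begin{claim}[McMurdy's theorem]\label{Claim:StableModel}
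The stable reduction of $X_0(125)$ over $\C_5$ has exactly five components.
Four are pairwise disjoint smooth curves of genus $2$, each with affine equation $W^2=Z^5-Z$.
The fifth is a projective line which meets each of these in exactly one point.
\end{claim}
\begin{proof}
Let $\Gamma\subset X^{\an}$ be the dual graph.
By the Proposition and Claim \ref{Claim:Genus2}, the $\xi_a$ are four distinct vertices of genus $2$.
Since $X$ has genus $8$, the graph $\Gamma$ is a tree and all other vertices have genus $0$.
In particular every component is smooth.
By stability, every vertex other than the $\xi_a$ has valence at least $3$.

Let $a\neq b$.
The continuous map $x:X^{\an}\to(\PP^1)^{\an}$ sends $\xi_a$ and $\xi_b$ into different residue disks.
So the image of the path in $\Gamma$ from $\xi_a$ to $\xi_b$ contains the Gauss point.
By Claim \ref{Claim:Center}, $\xi$ is then an interior point of this path.
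Hence $\xi\in\Gamma$, and the four paths from $\xi$ to the $\xi_a$ meet one another only at $\xi$.
Their union contains every leaf of the tree $\Gamma$, so it is all of $\Gamma$.
Thus $\xi$ is a vertex, of valence $4$ and genus $0$.
There is no vertex in the interior of any of the four paths, since it would have genus $0$ and valence $2$.
So $\Gamma$ has the five vertices $\xi$ and $\xi_a$, with one edge from $\xi$ to each $\xi_a$ and no other edges.
\end{proof}

\begin{note}
Up to constant factors, the coordinates used on $X_0(125)^+$ in \cite{M} are our $xy$ and $x+y$.
The good reduction calculation there corresponds to the case $\sigma=-1$ of Claim \ref{Claim:Genus2}.
The two components found there through the branch points, without explicit equations, are the case $\sigma=1$.
\end{note}

\section{Moduli-Theoretic Interpretation}\label{Sec:Moduli}

The proof of the theorem is now complete.
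We end by showing that two further results of \cite{M} about these components are quick consequences of it.

\subsection{Atkin-Lehner Action}

\begin{claim}
The involution $w$ acts as the hyperelliptic involution on the components $\xi_1$ and $\xi_{-1}$, and interchanges $\xi_2$ and $\xi_{-2}$.
The genus $2$ curve $X_0(125)^+=X/w$ has good reduction over $\C_5$, with equation $W^2=Z^5-Z$.
\end{claim}
\begin{proof}
Since $w$ interchanges $x$ and $y$, it takes $\xi_a$ to the genus $2$ vertex at which $\bar x=1/a$, which is $\xi_{1/a}$.
If $a=\pm1$, then $\sigma=1$.
In this case $w$ fixes $Z=(xy-r)/\mu$ and negates $(x-y)/(2\nu)$, which has the same reduction as $W$.

Since $\xi_2$ and $\xi_{-2}$ are interchanged, the valuation of $X/w$ beneath them splits in the quadratic extension $K$, and so has the same residue field as $\xi_2$.
By the Proposition and stability, the dual graph for $X/w$ is a tree in which no other vertex can be a leaf.
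It is therefore a single vertex.
\end{proof}

\subsection{Image in $X(1)$}

Let $\pi_5:X\to X(1)$ be the map $(E,C)\mapsto E/C[5]$.
Let $U_a$ be the connected component of $X^{\an}-\{\xi\}$ which contains $\xi_a$.

\begin{claim}
The map $\pi_5$ sends the four regions $U_a$ into the four disks which make up $v(j^4-5^6)>6$, one into each.
On $U_{\pm1}$ we have $v(j^2-125)>3$, and on $U_{\pm2}$ we have $v(j^2+125)>3$.
\end{claim}
\begin{proof}
The image $x(U_a)$ is connected and omits the Gauss point, so $\bar x=a$ throughout $U_a$.
Put $T=t(5\tau)$.
By Lemma \ref{Lemma:Equation}, $T/\lambda^5=Q(x)/x^5$, which reduces on $U_a$ to $a^{-5}=1/a$.
In particular $v(T)=3/2$.
The classical formula for $j$ in terms of $t$ gives
$$\pi_5^*j=j(5\tau)=T\left(1+\frac{250}{T}+\frac{3125}{T^2}\right)^3.$$
So $\pi_5^*j/\lambda^5$ also reduces to $1/a$, and the claim follows from $\lambda^{10}=125$.
\end{proof}

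\begin{thebibliography}{BPR}

\bibitem[BPR]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in Tropical and Non-Archimedean Geometry, Contemp. Math. 605 (2013), 93--121; arXiv:1404.0279.

\bibitem[CM]{CM} R. Coleman and K. McMurdy, \emph{Fake CM and the stable model of $X_0(Np^3)$}, Doc. Math., Extra Volume: John H. Coates' Sixtieth Birthday (2006), 261--300.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular Functions of One Variable II, Lecture Notes in Math. 349 (1973), 143--316.

\bibitem[Ed]{Ed} B. Edixhoven, \emph{Minimal resolution and stable reduction of $X_0(N)$}, Ann. Inst. Fourier 40 (1990), 31--67.

\bibitem[El]{El} N. Elkies, \emph{Explicit modular towers}, in Proceedings of the 35th Annual Allerton Conference on Communication, Control and Computing (1997), 23--32.

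\bibitem[M]{M} K. McMurdy, \emph{Stable model of $X_0(125)$}, LMS J. Comput. Math. 7 (2004), 21--36; arXiv:math/0403157.

\bibitem[MC]{MC} K. McMurdy and R. Coleman, \emph{Stable reduction of $X_0(p^3)$}, with an appendix by E. W. Howe, Algebra Number Theory 4 (2010), 357--431.

\bibitem[T1]{T1} T. Tsushima, \emph{Stable reduction of $X_0(p^4)$}, arXiv:1109.4378.

\bibitem[T2]{T2} T. Tsushima, \emph{On the stable reduction of $X_0(5^4)$ and $X_0(7^4)$}, RIMS K\^oky\^uroku Bessatsu B32 (2012), 205--228.

\bibitem[W]{W} J. Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. 205 (2016), 459--526.

\end{thebibliography}

\end{document}
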